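\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introth}{Theorem}
\newtheorem{introremark}[introth]{Remark}
\newenvironment{intrormk}{\begin{introremark}\rm}{\end{introremark}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathcal Q}
\def\M{\mathcal M}
\def\Aut{\mathrm{Aut}}
\def\Sym{\mathrm{Sym}}
\def\Nef{\mathrm{Nef}}

\begin{document}
\title[Enriques surfaces and central charge]{The automorphism groups of Enriques surfaces and the central charge of their root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To an Enriques surface $S$ in characteristic not two we attach the number $c(S)=\sum n_ih_i/(h_i+2)$, where $n_i$ and $h_i$ are the ranks and Coxeter numbers of the components of its root invariant. We prove that $c(S)\le 8$, with equality if and only if $\Aut(S)$ is finite. The same invariant decides, in every characteristic, whether the symmetry group of the nef cone is generated by reflections up to finite index. When it is, a Weyl vector gives generators and relations. No classification of surfaces is used.
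\end{abstract}

Barth--Peters \cite{BP} and Nikulin \cite{N} identified the automorphism group of a very general Enriques surface with a congruence subgroup of the Weyl group of $E_{10}$. The surfaces with finite automorphism group were classified by Nikulin \cite{N} and Kondo \cite{K} over $\mathbb C$, and in \cite{Mar,KKM} in positive characteristic. Between these extremes, some automorphism groups are Coxeter groups up to finite groups. This holds for general nodal surfaces \cite{CD,A} and for the quotients of symmetric quartics studied by Mukai--Ohashi \cite{MO}. For many other families, generators were found by computer in \cite{BS}. In this paper we show that a single rational number decides both when the group is finite and when it is a reflection group up to finite groups.

The base field is algebraically closed, of any characteristic $p$. Let $S$ be an Enriques surface and $L=\mathrm{Num}(S)$. The space $V=L/2L$ carries the quadratic form $q(\bar v)=v^2/2 \bmod 2$, with bilinear form $\langle\, ,\rangle$. Let $\Q$ be the set of the $496$ vectors with $q=1$. We call $\Sigma\subset\Q$ \emph{closed} if $x,y\in\Sigma$ and $\langle x,y\rangle=1$ imply $x+y\in\Sigma$. For a closed set $\Sigma$ and $x\in\Sigma$ we put
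\begin{equation}\label{def}
k(x)=\#\{y\in\Sigma\mid\langle x,y\rangle=1\},\quad
m_\Sigma(x)=\frac1{k(x)+8},\quad
c(\Sigma)=4\sum_{x\in\Sigma}m_\Sigma(x).
\end{equation}
Let $\Delta$ be the smallest closed set containing the classes of all smooth rational curves on $S$. We call $c(S)=c(\Delta)$ the \emph{central charge} of $S$.

If $p\ne2$, Nikulin's root invariant consists of an $ADE$ lattice $R=\bigoplus R_i$ and a map of quadratic spaces $R/2R\to V$ which identifies the positive roots of $R$ with $\Delta$ (\cite{N}, \cite[Section 3]{BG}). If $R_i$ has rank $n_i$ and Coxeter number $h_i$, then it has $n_ih_i/2$ positive roots, each with $k=2h_i-4$. Hence
\[c(S)=\sum_i\frac{n_ih_i}{h_i+2}.\]

\begin{introth}\label{T1}{\rm (= Theorem \ref{t1})}
Every Enriques surface satisfies $c(S)\le8$. If $p\neq2$, then $\Aut(S)$ is finite if and only if $c(S)=8$. If $p=2$, the same holds with one exception: $\Aut(S)$ is also finite when $\Delta$ is
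\[\Q_y=\{x\in\Q\mid x\ne y,\ \langle x,y\rangle=0\}\]
for some $y\in\Q$, and then $c(S)=15/2$.
\end{introth}

Thus the seven complex types of \cite{N,K} all solve the same equation.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
type & $R$ & $c(S)=8$\\ \hline
I & $E_8+A_1$ & $15/2+1/2$\\
II & $D_9$ & $8$\\
III & $D_8+2A_1$ & $7+1/2+1/2$\\
IV & $2D_5$ & $4+4$\\
V & $E_7+A_2+A_1$ & $63/10+6/5+1/2$\\
VI & $E_6+A_4$ & $36/7+20/7$\\
VII & $A_9+A_1$ & $15/2+1/2$
\end{tabular}
\end{center}

Let $\Sym(S)$ be the group of isometries of $L$ preserving the nef cone $\Nef(S)$. The map $\Aut(S)\to\Sym(S)$ has finite kernel and image of finite index. We say that $S$ is \emph{reflective} if the subgroup $W^\perp$ generated by all reflections in $\Sym(S)$ has finite index. Let $\Delta^\perp$ be the closed set of those vectors of $\Q\setminus\Delta$ which are orthogonal to $\Delta$. A set of sixteen mutually orthogonal vectors of $\Q$ is said to be of type $16A_1$.

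\begin{introth}\label{T2}{\rm (= Theorem \ref{t2})}
Put $\Sigma=\Delta\cup\Delta^\perp$. The surface $S$ is reflective if and only if
\[c(\Delta)+c(\Delta^\perp)=8\]
and $\Sigma$ is not of type $16A_1$. In this case there is an ample class $\rho\in L\otimes\mathbb Q$ such that the finite set
\[\Pi=\{r\in L\mid r^2=-2,\ \bar r\in\Sigma,\ (\rho,r)=m_\Sigma(\bar r)\}\]
has the following properties.
\begin{enumerate}
\item $\Sym(S)$ is the semi-direct product of $W^\perp$ and a finite group fixing $\rho$.
\item $W^\perp$ is generated by the reflections $s_r$ with $r\in\Pi$ and $\bar r\in\Delta^\perp$. Its defining relations are $s_r^2=1$, $(s_rs_{r'})^2=1$ for $(r,r')=0$, and $(s_rs_{r'})^3=1$ for $(r,r')=1$.
\item The other elements of $\Pi$ are classes of smooth rational curves, and they represent all such curves up to $W^\perp$.
\end{enumerate}
\end{introth}

The class $\rho$ is given by the closed formula \eqref{rho}. The criterion can be evaluated from the root invariant alone (Corollary \ref{span}). For irreducible root systems the answer is as follows.

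\begin{introth}\label{T3}{\rm (= Theorem \ref{t3})}
Let $p\ne2$ and let $R$ be irreducible. Then $S$ fails to be reflective exactly when $R$ is $A_6$, $A_8$ or $D_7$, or when $R$ is $A_7$ or $D_8$ and $R/2R\to V$ is injective. For $R=A_2$ the group $W^\perp$ is the Coxeter group of the diagram $T_{4,4,4}$.
\end{introth}

We do not obtain a presentation for the non-reflective surfaces.

The inequality $c\le8$ is an eigenvalue bound of Hoffman's type for the graph on $\Q$ (Section \ref{charge}). In the case of equality we write down a Weyl vector (Section \ref{weyl}). Its shape is that of Borcherds' Weyl vectors \cite[Section 10]{B1}, which were applied to reflection groups in \cite{B2}, but our verification needs no modular forms. For the converse we apply a maximum principle to a function on $\Q$ which measures the failure of equality (Section \ref{cusps}). This also gives a uniform proof that $\Aut(S)$ is finite when all Mordell--Weil groups are finite. That fact has so far been deduced from the classifications \cite{K,Mar,KKM}; see \cite[Section 2.3]{MMV}.

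\begin{intrormk}
The surfaces of \cite{MO} have $R=E_7+A_2$, so $c(S)=15/2$. The missing $1/2$ comes from $\Delta^\perp$, which consists of the common class of the four centers $G_i$ of their involutions. In the notation of that paper, $40\rho=\frac52\sum E_i+2\sum E_{ij}$. This class has degree $1$, $4$ and $5$ on the configurations $10A$, $6B$ and $4C$, whose union is $\Pi$.
\end{intrormk}

\begin{intrormk}
The name comes from vertex operator algebras, which are not used in the proofs. The algebra $V^+_{\sqrt2E_8}$ has central charge $8$, and its Ising vectors $e_x$ are indexed by $\Q$ \cite{G}. The sum $8\sum_{x\in\Sigma}m_\Sigma(x)e_x$ is a Virasoro vector of central charge $c(\Sigma)$. The number $c(\Sigma)$ and its relation to eigenvalues are known in that theory \cite{DLMN,Mat}. What is new here is its relation to hyperbolic reflection groups and Enriques surfaces.
\end{intrormk}

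\section{Nodal classes}\label{nodal}

We write $L=\Z e\oplus\Z f\oplus E_8$ with $e^2=f^2=0$ and $(e,f)=1$. On $E_8$ we also use the positive definite product $v\cdot w=-(v,w)$. A \emph{root} is a vector $r$ with $r^2=-2$, and $s_r(v)=v+(v,r)r$. The reflection $s_r$ induces the transvection $t_{\bar r}$ of $V$. The $120$ positive roots of $E_8$ represent the $120$ vectors of $E_8/2E_8$ with $q=1$, and two distinct positive roots with even product are orthogonal.

Let $O'(L)$ be the group of isometries preserving the positive cone. All its reflections are of the form $s_r$. By \cite{V} it is generated by the reflections in the ten \emph{basic roots}: the simple roots of $E_8$, the root $f-\theta$ where $\theta$ is the highest root, and the root $e-f$. They bound a chamber $C$ whose only ideal vertex is $f$. The group $O'(L)$ is transitive on roots and on \emph{cusps}, that is, primitive isotropic vectors in the closed positive cone. It surjects onto $O(V)$ \cite{BP}, so every nonzero isotropic vector of $V$ is the class of a cusp. Let $\Gamma$ be the kernel of $O'(L)\to O(V)$. The next lemma is well known.

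\begin{lem}\label{trans}
Two roots with the same class in $V$ are equivalent under $\Gamma$.
\end{lem}
\begin{proof}
Let $r$ be a root, which we may take in $E_8$, and put $x=\bar r$. It suffices to show that the stabilizer of $r$ surjects onto the stabilizer of $x$. The latter is an extension of $Sp(x^\perp/x)$ by $\langle t_x\rangle$, so it is generated by $t_x$ and the $t_y$ with $y\in\Q_x$. The transvection $t_x$ is induced by $(1\oplus-1_{E_8})s_r$, which fixes $r$.

Each $y\in\Q_x$ is the class of a root orthogonal to $r$. This is clear if $y\in E_8/2E_8$. Otherwise, after exchanging $e$ and $f$ if necessary, $y$ is the class of $e+(v\cdot v/2-1)f+v$ for some $v\in E_8$ with $v\cdot r=0$.
\end{proof}

For a closed set $\Sigma$, let $W_\Sigma$ be the group generated by the $s_r$ with $\bar r\in\Sigma$. Let $P$ be one of its chambers. We take the simple roots to be non-negative on $P$. The stabilizer of $\Sigma$ has finite index in $O'(L)$. It equals $W_\Sigma\rtimes\Sym(P)$, where $\Sym(P)$ is the subgroup preserving $P$. So $W_\Sigma$ has finite index if and only if $\Sym(P)$ is finite.

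For a cusp $g$ we have $g^\perp/\Z g\simeq E_8$. A root $v$ of this lattice has lifts in exactly two classes of $\Q$, which we denote by $\bar v$ and $\bar v+\bar g$. Let $\Phi_g$ be the root system of those $v$ for which at least one of the two classes lies in $\Sigma$. We call $\Sigma$ \emph{extremal} if $\Phi_g$ has rank $8$ for every cusp $g$. The stabilizer of $g$ in $W_\Sigma$ is generated by reflections, so it is an affine Weyl group of the same rank as $\Phi_g$. Hence $\Sigma$ is extremal whenever $W_\Sigma$ has finite index.

Let $W(S)$ be the group generated by the reflections in smooth rational curves, and let $\Aut^*(S)$ be the image of $\Aut(S)$ in $O'(L)$. We use two results which hold in every characteristic. The kernel of $\Aut(S)\to\Aut^*(S)$ is finite \cite[Proposition 2.1]{DM}, and by \cite[Theorem 3.4]{BMS} we have
\begin{equation}\label{bms}
\Gamma\subset W(S)\rtimes\Aut^*(S).
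\end{equation}

\begin{prop}\label{dict}
\begin{enumerate}
\item $W(S)=W_\Delta$, and $\Nef(S)$ is a chamber whose simple roots are the classes of smooth rational curves.
\item $\Aut^*(S)$ has finite index in $\Sym(S)$. In particular, $\Aut(S)$ is finite if and only if $W_\Delta$ has finite index in $O'(L)$.
\item $\Delta$ is extremal if and only if the Jacobians of all genus one fibrations of $S$ have finite Mordell--Weil group.
\item $\Delta$ is not of type $16A_1$.
\end{enumerate}
\end{prop}
\begin{proof}
The union of the $W(S)$-orbits of the smooth rational curves is stable under $\Gamma$ by \eqref{bms}, and its image in $V$ is $\Delta$. By Lemma \ref{trans} it contains every root with class in $\Delta$. This gives (1), and (2) follows from \eqref{bms}.

Every cusp is $W(S)$-equivalent to the class $g$ of a half-fiber, and then the components of $\Phi_g$ correspond to the reducible fibers. The Jacobian is a rational surface with the same fiber types (see \cite[Section 2.2]{MMV}). Its Mordell--Weil rank is therefore $8-\mathrm{rank}\,\Phi_g$, which proves (3).

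Suppose that $\Delta$ is of type $16A_1$. The sum of two distinct elements of $\Delta$ is isotropic and orthogonal to $\Delta$, so it is the class $\bar g$ of a half-fiber. The sixteen classes give $\Phi_g=8A_1$. An elliptic surface of Euler number $12$ cannot have eight reducible fibers, so the fibration is quasi-elliptic. Its curve of cusps is a smooth rational curve of degree $p$ over the base \cite{BM}. Hence $p=2$ and this curve has product $1$ with $g$. This contradicts $\bar g\perp\Delta$.
\end{proof}

\section{The central charge}\label{charge}

We regard functions on $\Q$ as column vectors and write $T(m)=\sum_x m(x)$. Let $A$ be the adjacency matrix of the relation $\langle x,y\rangle=1$, and let $J$ be the matrix with all entries $1$. Put $B=J-2A$, so that $B_{xy}=(-1)^{\langle x,y\rangle}$. Since $q$ is a sum of five hyperbolic planes, we have
\begin{equation}\label{gauss}
\sum_{z\in V}(-1)^{q(z)+\langle z,x\rangle}=32\,(-1)^{q(x)}\qquad(x\in V).
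\end{equation}
It follows that $\sum_{z\in\Q}(-1)^{\langle z,x\rangle}=512\,\delta_{x,0}-16(-1)^{q(x)}$. Thus the graph has valency $240$, and $B^2=512-16B$. The eigenvalues of $B$ are $16$ and $-32$, so
\[M=A+8-\tfrac12J=\tfrac12(16-B)\]
is positive semi-definite. Its kernel $\M$ consists of the functions $m$ for which $(A+8)m$ is constant. The constant is then $T(m)/2$.

Let $\Sigma$ be a non-empty closed set. We extend $m_\Sigma$ by zero to $\Q$. It is invariant under the $t_x$ with $x\in\Sigma$, hence takes the same value at adjacent elements of $\Sigma$. Therefore
\begin{equation}\label{one}
(A+8)m_\Sigma=1\quad\text{on }\Sigma.
\end{equation}

\begin{prop}\label{bound}
We have $c(\Sigma)\le8$. Moreover, the following are equivalent:
{\rm (a)} $c(\Sigma)=8$;
{\rm (b)} $m_\Sigma\in\M$;
{\rm (c)} some $m\in\M$ with $T(m)\ne0$ is supported in $\Sigma$.
\end{prop}
\begin{proof}
Put $T=T(m_\Sigma)=c(\Sigma)/4$. By \eqref{one} we have $0\le{}^tm_\Sigma Mm_\Sigma=T-T^2/2$. This proves the inequality and the equivalence of (a) and (b). Clearly (b) implies (c). If $m$ is as in (c), then $T(m)={}^tm(A+8)m_\Sigma=T(m)T/2$, so $T=2$.
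\end{proof}

\begin{cor}\label{span}
Let $U$ be the linear span of $\Delta$. Then $c(\Delta)+c(\Delta^\perp)=8$ if and only if
\[c(\Delta\setminus U^\perp)=c\big((\Q\cap U)\setminus U^\perp\big).\]
\end{cor}
\begin{proof}
For $y\in\Q$ put $G_U(y)=\sum_{x\in U}(-1)^{q(x)+\langle x,y\rangle}$. Substituting \eqref{gauss} for $(-1)^{q(x)}$ gives $32\,G_U=-|U|\,G_{U^\perp}$. Writing $1_X$ for the characteristic function of $X\cap\Q$, we also have $2B1_U=|U|\,1_{U^\perp}-G_U$, and similarly for $U^\perp$. Hence $m=32\cdot1_U+|U|\cdot1_{U^\perp}$ satisfies $Bm=16m$. By Proposition \ref{bound}, the closed set $\Q\cap(U\cup U^\perp)$ has central charge $8$.

This set is the orthogonal disjoint union of $(\Q\cap U)\setminus U^\perp$ and $\Q\cap U^\perp$. Likewise $\Delta\cup\Delta^\perp$ is the orthogonal disjoint union of $\Delta\setminus U^\perp$ and $\Q\cap U^\perp$. Since $c$ is additive on such unions, the claim follows.
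\end{proof}

The failure of equality is measured by the function
\[u=1-(A+8)m_\Sigma.\]
It vanishes on $\Sigma$, it is invariant under $W_\Sigma$, and $T(u)=62\,(8-c(\Sigma))$.

\begin{lem}\label{pos}
The function $u$ is non-negative.
\end{lem}
\begin{proof}
Write $m=m_\Sigma$ and let $y\notin\Sigma$. Put $N=\{x\in\Sigma\mid\langle x,y\rangle=1\}$ and $\sigma=\sum_{x\in N}m(x)$, so that $u(y)=1-\sigma$. The sets $N$ and $N+y$ are disjoint because $y\notin\Sigma$. For $x\in N$, the neighbors of $x$ in $\Sigma$ come in pairs $\{z,z+x\}$, and exactly one member of each pair lies in $N$. So $x$ has $k(x)/2$ neighbors in $N$. For the function $n=\sum_{x\in N}m(x)(\delta_x-\delta_{x+y})$ we obtain
\begin{align*}
0\le{}^tnMn&=16\sum_{x\in N}m(x)^2-2\sum_{x,x'\in N}m(x)m(x')B_{xx'}\\
&=2\sum_{x\in N}(8+k(x))\,m(x)^2-2\sigma^2=2\sigma(1-\sigma).
\end{align*}
Hence $\sigma\le1$.
\end{proof}

We next restrict functions on $\Q$ to a cusp.

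\begin{lem}\label{quad}
Let $m$ be any function on $\Q$ and $g$ a cusp. For a root $r$ of $g^\perp/\Z g$ put $\mu(r)=m(\bar r)+m(\bar r+\bar g)$. Then for every root $v$ of $g^\perp/\Z g$,
\[((A+8)m)(\bar v)+((A+8)m)(\bar v+\bar g)=\sum_{\langle x,\bar g\rangle=1}m(x)+2\sum_{r>0}\mu(r)(r\cdot v)^2.\]
If $m\in\M$, then for all $v\in E_8\otimes\R$,
\begin{equation}\label{eut}
\sum_{r>0}\mu(r)(r\cdot v)\,r=2a\,v,\qquad\text{where } a=\frac18\sum_{r>0}\mu(r).
\end{equation}
\end{lem}
\begin{proof}
It suffices to check the first identity for $m=\delta_x$. If $\langle x,\bar g\rangle=1$, then $x$ is adjacent to exactly one of $\bar v$ and $\bar v+\bar g$. Otherwise $x$ lies over a root $r$, and the left side is $0$, $2$ or $8$ according as $|r\cdot v|$ is $0$, $1$ or $2$.

If $m\in\M$, the quadratic form $\sum\mu(r)(r\cdot v)^2$ is constant on roots. A quadratic form on $E_8$ is determined by its values on roots, so this one is a multiple of $v\cdot v$. The multiple is found by taking the trace.
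\end{proof}

\section{Weyl vectors}\label{weyl}

Let $m\in\M$. For a positive root $r$ of $E_8$ we write $m_0(r)=m(\bar r)$, $m_1(r)=m(\bar r+\bar f)$ and $\mu=m_0+m_1$. We define
\begin{equation}\label{rho}
\rho(m)=a(m)\,e+b(m)\,f-\frac12\sum_{r>0}m_0(r)\,r,
\end{equation}
where
\[a(m)=\frac18\sum_{r>0}\mu(r),\qquad b(m)=\frac{T(m)}{16}+\frac18\sum_{r>0}\big(m_0(r)-m_1(r)\big).\]
For $m=1$ this is the usual Weyl vector of $E_{10}$, of norm $1240$.

\begin{lem}\label{cross}
For every basic root $\alpha$ and every $m\in\M$,
\[s_\alpha\rho(m)=\rho(m\circ s_\alpha)+m(\bar\alpha)\,\alpha.\]
\end{lem}
\begin{proof}
Put $m'=m\circ s_\alpha$. If $\alpha$ is a simple root of $E_8$, then $a$ and $b$ do not change, and the formula holds because $s_\alpha$ permutes the other positive roots.

Let $\alpha=e-f$. Then $s_\alpha$ exchanges $e$ and $f$ and fixes $E_8$. The neighbors of $\bar\alpha$ are the $\bar r+\bar e$ and the $\bar r+\bar f$. The equation $(A+8)m=T(m)/2$ at $\bar\alpha$ therefore reads $b(m)=a(m')+m(\bar\alpha)$. In the same way $b(m')=a(m)+m(\bar\alpha)$. These two equations are the assertion.

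Let $\alpha=f-\theta$, so that $m(\bar\alpha)=m_1(\theta)$. The reflection fixes $f$, sends $e$ to $e+f-\theta$, and sends $v\in E_8$ to $v+(v\cdot\theta)(f-\theta)$. Let $N$ be the set of roots with $r\cdot\theta=1$. They are all positive. For $r\in N$ we have $m'_0(r)=m_1(\theta-r)$ and $m'_1(r)=m_0(\theta-r)$. On the other positive roots $m'_i=m_i$. Hence $a(m')=a(m)=a$ and $b(m')-b(m)=\frac14\sum_N(m_1-m_0)$. The left side of the assertion minus the right side is thus
\[\Big(a-\mu(\theta)-\frac14\sum_{r\in N}\mu(r)\Big)f+\Big((\mu(\theta)-a)\,\theta+\frac12\sum_{r\in N}\mu(r)(\theta-r)\Big).\]
Formula \eqref{eut} for $v=\theta$ gives $\sum_N\mu(r)r=2(a-\mu(\theta))\theta$. Taking the product with $\theta$ gives $\sum_N\mu(r)=4(a-\mu(\theta))$. So both terms vanish.
\end{proof}

\begin{prop}\label{wv}
Suppose that $c(\Sigma)=8$, and let $P$ be a chamber of $W_\Sigma$. There is a vector $\rho\in L\otimes\mathbb Q$, fixed by $\Sym(P)$, such that the simple roots of $P$ are exactly the roots $r$ with $\bar r\in\Sigma$ and $(\rho,r)=m_\Sigma(\bar r)$. Unless $\Sigma$ is of type $16A_1$, we have $\rho^2>0$, the vector $\rho$ is interior to $P$, and $W_\Sigma$ has finite index in $O'(L)$.
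\end{prop}
\begin{proof}
By Proposition \ref{bound}, $m=m_\Sigma$ lies in $\M$. To the chamber $wC$, $w\in O'(L)$, we attach the vector $\rho_w=w\rho(m\circ w)$. For a basic root $\alpha$, Lemma \ref{cross} gives
\begin{equation}\label{wall}
\rho_{ws_\alpha}=\rho_w+m(\bar\beta)\,\beta,\qquad\beta=w\alpha.
\end{equation}
No mirror of $W_\Sigma$ meets the interior of $P$. So $\rho_w$ has the same value $\rho$ for all chambers $wC\subset P$. If $\gamma$ preserves $\Sigma$, then $\rho_{\gamma w}=\gamma\rho_w$. In particular $\Sym(P)$ fixes $\rho$.

A simple root $r$ of $P$ has the form $w\alpha$ with $wC\subset P$. Then $s_r\rho=\rho_{s_rw}=\rho_{ws_\alpha}=\rho+m(\bar r)r$, that is, $(\rho,r)=m(\bar r)>0$. Any other positive root of $W_\Sigma$ is obtained from a simple root by successive simple reflections, each of which adds a positive multiple of a simple root. These reflections preserve $m$, so such a root has $(\rho,r)>m(\bar r)$. Negative roots have $(\rho,r)<0$. This characterizes the simple roots.

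Now let $g=wf$ be any cusp. Join a chamber inside $P$ to $wC$ by a minimal gallery. Each root $\beta$ that occurs in \eqref{wall} along this gallery is non-positive on $wC$, so $(\beta,g)\le0$. Therefore
\begin{equation}\label{ineq}
(\rho,g)\ge(\rho_w,wf)=a(m\circ w)=\frac18\sum_{\langle x,\bar g\rangle=0}m(x)\ge0.
\end{equation}
The rays of cusps are dense in the boundary of the positive cone, and the closed positive cone is self-dual. Hence the nonzero rational vector $\rho$ lies in this cone.

If $\rho^2>0$, then $\rho$ is interior to $P$ and its stabilizer is finite. So $\Sym(P)$ is finite. If $\rho^2=0$, then $\rho$ is a multiple of a cusp $g$, and \eqref{ineq} shows that $\langle x,\bar g\rangle=1$ for all $x\in\Sigma$. The sum of two such vectors is orthogonal to $\bar g$, so no two elements of $\Sigma$ are adjacent. Then $c(\Sigma)=|\Sigma|/2$, and $\Sigma$ is of type $16A_1$.
\end{proof}

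\section{Extremal sets}\label{cusps}

\begin{prop}\label{conv}
If $\Sigma$ is extremal and $c(\Sigma)<8$, then $\Sigma=\Q_y$ for some $y\in\Q$.
\end{prop}
\begin{proof}
Let $\lambda$ be the maximum of $u$. It is positive because $T(u)>0$. We call $y\in\Q$ \emph{maximal} if $u(y)=\lambda$.

Let $g$ be a cusp. By Lemma \ref{quad} there is a unique quadratic form $K_g$ on $(g^\perp/\Z g)\otimes\R$ with
\[K_g(v)=u(\bar v)+u(\bar v+\bar g)\]
for all roots $v$. It is invariant under the Weyl group of $\Phi_g$. Since $\Phi_g$ has rank $8$, the space is the orthogonal sum of the spans of the components of $\Phi_g$. These spans are orthogonal for $K_g$ too, and on each of them $K_g$ is a multiple of $v\cdot v$. For $v\in\Phi_g$ one of the two terms of $K_g(v)$ vanishes, so $K_g(v)\le\lambda$. We conclude that
\begin{equation}\label{psd}
\tfrac\lambda2\,v\cdot v-K_g(v)\quad\text{is positive semi-definite.}
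\end{equation}
If $y,z\in\Q$ are distinct and orthogonal, then $y+z$ is the class of a cusp, and \eqref{psd} gives $u(y)+u(z)\le\lambda$. In particular, two distinct maximal vectors are never orthogonal.

Let $y$ be maximal. We claim that $y$ is orthogonal to $\Sigma$. Suppose instead that $\langle x,y\rangle=1$ for some $x\in\Sigma$. Then $y'=t_x(y)=x+y$ is also maximal. Let $g$ be any cusp with $\bar g$ orthogonal to $x$ and $y$. The classes $y$, $y'$, $x$ lie over roots $v$, $v'$, $v-v'$ of $g^\perp/\Z g$. By Lemma \ref{pos}, $K_g(v)$ and $K_g(v')$ are at least $\lambda$. So $v$ and $v'$ lie in the kernel of the form \eqref{psd}, and so does $v-v'$. As $u(x)=0$, this says that $x+\bar g$ is maximal.

The orthogonal complement of $x$ and $y$ is non-degenerate of dimension $8$, so it contains a totally isotropic plane. If $\bar g_1,\bar g_2$ is a basis of this plane, then $x+\bar g_1$ and $x+\bar g_2$ are distinct orthogonal maximal vectors. This contradiction proves the claim. Since $u(y)>0$ we have $y\notin\Sigma$, and so $\Sigma\subset\Q_y$.

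Finally let $z\in\Q_y$, and let $g$ be a cusp of class $y+z$. The root $v$ of $g^\perp/\Z g$ below $y$ and $z$ has even product with every root of $\Phi_g$. It is not orthogonal to all of $\Phi_g$, which has rank $8$. Hence $v\in\Phi_g$, which forces $z\in\Sigma$.
\end{proof}

We can now state the lattice theoretic form of our results.

\begin{thm}\label{lat}
For a closed set $\Sigma\subset\Q$ the following are equivalent.
\begin{enumerate}
\item $W_\Sigma$ has finite index in $O'(L)$.
\item $\Sigma$ is extremal.
\item Either $c(\Sigma)=8$ and $\Sigma$ is not of type $16A_1$, or $\Sigma=\Q_y$ for some $y\in\Q$.
\end{enumerate}
\end{thm}
\begin{proof}
We saw in Section \ref{nodal} that (1) implies (2).

To deduce (3) from (2), by Proposition \ref{conv} we need only show that a set of type $16A_1$ is not extremal. The bilinear form vanishes on its span $U$, so $q|_U$ is linear and $\dim U=5$. In the sum $\sum_{z\in V}(-1)^{q(z)}=32$, only one coset of $U$ contributes. It consists of the $z$ with $\langle z,\cdot\rangle|_U=q|_U$, and $q$ is constant on it. Hence these $z$ are isotropic. A cusp $g$ of such a class has $\Phi_g=\emptyset$.

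That (3) implies (1) is Proposition \ref{wv}, except when $\Sigma=\Q_y$. In that case we use the polyhedron of \cite{CD,A}. We may assume that $y$ is the class of a root $\nu\in E_8$. Take the simple roots of $E_7=\nu^\perp$, with highest root $\theta_7$, together with
\[f-\theta_7,\qquad e-f,\qquad f-\nu,\qquad \nu.\]
The first ten of these eleven roots form the diagram $T_{2,4,6}$ and have classes in $\Q_y$. The root $\nu$ has product $2$ with $f-\nu$ and is orthogonal to the other nine. The maximal parabolic subdiagrams are $\tilde E_8$ and $\tilde E_7+\tilde A_1$, both of rank $8$. So the polyhedron has finite volume by Vinberg's criterion \cite[Theorem 2.6 bis]{V}. Its double across $\nu^\perp$ is bounded by mirrors of $W_\Sigma$. Hence $W_\Sigma$ has finite index.
\end{proof}

\section{Proof of the Theorems}\label{proofs}

\begin{thm}\label{t1}
We have $c(S)\le8$, and the following are equivalent.
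\begin{enumerate}
\item $\Aut(S)$ is finite.
\item The Jacobians of all genus one fibrations of $S$ have finite Mordell--Weil group.
\item Either $c(S)=8$, or $p=2$ and $\Delta=\Q_y$ for some $y\in\Q$.
\end{enumerate}
If $c(S)=8$, there is an ample class of degree $m_\Delta(\bar E)$ on every smooth rational curve $E$.
\end{thm}
\begin{proof}
Combine Propositions \ref{dict}, \ref{bound} and \ref{wv} with Theorem \ref{lat}. The set $\Q_y$ is connected and has $255$ elements, each with $k=128$, so $c(\Q_y)=15/2$. No irreducible $ADE$ system has $255$ positive roots. Hence $\Delta=\Q_y$ forces $p=2$.
\end{proof}

\begin{thm}\label{t2}
Put $\Sigma=\Delta\cup\Delta^\perp$. The surface $S$ is reflective if and only if $c(\Sigma)=8$ and $\Sigma$ is not of type $16A_1$. In this case the assertions {\rm (1)--(3)} of Theorem \ref{T2} hold.
\end{thm}
\begin{proof}
We follow the scheme of \cite{MO}. Choose a chamber $P$ of $W_\Sigma$ inside $\Nef(S)$. Let $W'$ be the subgroup generated by the reflections in those simple roots of $P$ whose class lies in $\Delta^\perp$. Such a reflection preserves $\Delta$, so it permutes the chambers of $W_\Delta$. It also fixes an interior point of $\Nef(S)$. Thus $W'\subset\Sym(S)$.

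The union of the translates of $P$ under $W'$ is bounded only by mirrors of $W_\Delta$. These translates therefore tile $\Nef(S)$. The group $\Sym(S)$ preserves $\Delta$ and $\Delta^\perp$, so it permutes the tiles. It follows that
\[\Sym(S)=W'\rtimes H,\]
where $H$ is the subgroup of $\Sym(P)$ preserving $\Delta$. This subgroup has finite index in $\Sym(P)$.

Let $s_r$ be any reflection in $\Sym(S)$. Then $\bar r\notin\Delta$, and $t_{\bar r}$ preserves $\Delta$. If $\langle\bar r,x\rangle=1$ for some $x\in\Delta$, then $x+\bar r\in\Delta$, and closedness gives $\bar r\in\Delta$. So in fact $\bar r\in\Delta^\perp$, and $s_r$ lies in $W_\Sigma\cap\Sym(S)=W'$. Hence $W'=W^\perp$.

Thus $S$ is reflective if and only if $\Sym(P)$ is finite, that is, if and only if $W_\Sigma$ has finite index. We cannot have $\Sigma=\Q_y$, since $y$ would then belong to $\Delta^\perp$. Theorem \ref{lat} now gives the criterion.

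When the criterion holds, take $\rho$ from Proposition \ref{wv}. It is interior to $P$, hence ample, and $\Pi$ is the set of simple roots of $P$. The displayed decomposition is (1). Since $W^\perp$ is a standard parabolic subgroup of the Coxeter group $W_\Sigma$, we get (2). The walls of $\Nef(S)$ are the $W^\perp$-translates of the walls of $P$ with class in $\Delta$, which is (3).
\end{proof}

By \eqref{bms}, $\Aut^*(S)$ contains every element of $\Sym(S)$ whose action on $V$ is a product of transvections $t_x$ with $x\in\Delta$. So Theorem \ref{t2} also describes an explicit subgroup of finite index in $\Aut^*(S)$.

\begin{thm}\label{t3}
Let $p\neq2$ and let $R$ be irreducible. Then $S$ is reflective if and only if $R$ is none of $A_6$, $A_8$, $D_7$, and is not $A_7$ or $D_8$ with $R/2R\to V$ injective. For $R=A_2$, the group $W^\perp$ is the Coxeter group of $T_{4,4,4}$.
\end{thm}
\begin{proof}
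The bound $c(S)\le8$ gives $\mathrm{rank}\,R\le9$. The kernel of $R/2R\to V$ lies in the radical and is isotropic. It contains no sum of two distinct positive roots. So it is trivial, except that it may have order $2$ for $A_7$ and $D_8$. The set $\Delta\cup\Delta^\perp$ always contains two adjacent vectors, so it is not of type $16A_1$.

We apply Corollary \ref{span} with $\Delta'=(\Q\cap U)\setminus U^\perp$. For $R=A_1$ both sides are zero. For $A_n$ the space $R/2R$ is the even weight code of length $n+1$. For $D_n$ it is an extension of the even weight code of length $n$ by an isotropic radical vector. In both cases $q=1$ exactly in the weights congruent to $2$ modulo $4$.

Counting these vectors, we find $\Delta'=\Delta$ for $A_2,\dots,A_5$, for $D_4,D_5,D_6$, and for $A_7$ and $D_8$ with non-trivial kernel. The same is true for $E_6,E_7,E_8$, where $|\Delta'|=36,63,120$. The remaining cases, all with trivial kernel, are as follows. Here $k$ is the valency of $\Delta'$.
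\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccccc}
$R$ & $A_6$ & $A_7$ & $A_8$ & $A_9$ & $D_7$ & $D_8$ & $D_9$\\ \hline
$|\Delta'|$ & $28$ & $56$ & $120$ & $255$ & $56$ & $112$ & $240$\\
$k$ & $12$ & $24$ & $56$ & $128$ & $24$ & $48$ & $112$\\
$c(\Delta')$ & $28/5$ & $7$ & $15/2$ & $15/2$ & $7$ & $8$ & $8$\\
$c(\Delta)$ & $14/3$ & $28/5$ & $72/11$ & $15/2$ & $6$ & $7$ & $8$
\end{tabular}
\end{center}
The last two rows agree only for $A_9$ and $D_9$. This proves the first assertion.

Now let $R=A_2$. The lattice of $T_{4,4,4}$ is hyperbolic of discriminant $16$. Let $b_1,b_2,b_3$ be the ends of the diagram, and let $\nu_i$ be twice the dual basis vector of $b_i$. Then $\nu_i^2=-2$ and $(\nu_i,\nu_j)=1$ for $i\neq j$. Adjoining the $\nu_i$ gives an even unimodular lattice, which we identify with $L$.

Deleting the $b_i$ leaves a diagram $\tilde E_6$. Its null vector $g$ satisfies $(g,b_i)=1$ and $2g=\nu_1+\nu_2+\nu_3$. By Witt's theorem we may assume that $\Delta=\{\bar\nu_1,\bar\nu_2,\bar\nu_3\}$. The ten vertices of $T_{4,4,4}$ then have classes in $\Delta^\perp$.

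We run Vinberg's algorithm for $W_\Sigma$ from the cusp $g$. The simple roots orthogonal to $g$ are those of $\tilde E_6$ and the three $\nu_i$. The $b_i$ have the least positive height and are accepted at the next step. The maximal parabolic subdiagrams of these thirteen roots are one $\tilde E_6+\tilde A_2$ and three $\tilde E_7+\tilde A_1$, all of rank $8$. So the polyhedron has finite volume and the algorithm stops. Thus $\Pi$ consists of $T_{4,4,4}$ and the $\nu_i$, and Theorem \ref{t2} gives the group $W^\perp$.
\end{proof}

\end{document}
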